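\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\m}{\mathbf m}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Holomorphic representations and real forms]
{Holomorphic representations restricted to real forms: branching rules and discrete components}
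\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=G/K$ be an irreducible bounded symmetric domain and $\cH_\nu$ the scalar holomorphic representation of $G$ attached to a point $\nu$ of the Wallach set. We find the Plancherel formula for $\cH_\nu\otimes\overline{\cH_\mu}$ for all $G$, $\nu$ and $\mu$. We do the same for the restriction of $\cH_\nu$ to the group $H$ of a real form of $D$, exceptional groups and singular parameters included. The discrete components are labelled by the partitions in a rectangle, and we give their holomorphic extensions with exact norms. This completes a construction of Zhang and extends a formula of Neretin. For holomorphic representations with an arbitrary lowest $K$-type we prove that the same restrictions have only finitely many discrete components and a piecewise absolutely continuous spectrum.
\end{abstract}

\maketitle

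\section{Introduction}

The restriction of a holomorphic representation of a Hermitian Lie group $G$ to the group $H$ of a real form $X=H/L$ of $D=G/K$ goes back to Berezin's work on quantization \cite{Be}. The basic example is the diagonal in $D\times\bar D$, where one has to decompose a tensor product $\cH_\nu\otimes\overline{\cH_\mu}$. For large parameters the restriction is the regular representation on $L^2(X)$, or on sections of a line bundle \cite{Re,Sh}. The spectral density is then given by the symbol of the Berezin transform, computed in \cite{UU,DP,N1,Z1,Z2}. As the parameters decrease through the Wallach set, non-tempered representations enter, both in continuous families and discretely. Our aim is to determine all of them.

Neretin and Olshanski \cite{NO} found discrete components by taking boundary values. Groups of rank one were treated by van Dijk and Hille \cite{DH}, and minimal representations by Zhang \cite{Z3} and Sepp\"anen \cite{Se}. The strongest result known to us is the Plancherel formula of Neretin \cite{N2}. It is proved for $H=O(l,r)$ and all $\nu$, with indications for the other classical series; the product $\cH_\nu\otimes\overline{\cH_\nu}$ for $U(l,r)$ is worked out in \cite{N3}. Our starting point is the paper \cite{Z5} of Zhang. He realizes complementary series of $SO_0(l,r)$, $SU(l,r)$ and $Sp(l,r)$ as discrete components by extending Poisson integrals holomorphically, under sufficient conditions on the parameters. At a singular Wallach point he obtains a single component and asks for more.

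We give the full decomposition of $\cH_\nu\otimes\overline{\cH_\mu}$ in Theorem \ref{thm:tensor} and of $\cH_\nu|_H$ in Theorem \ref{thm:real}. The Plancherel measure is a finite sum of pieces whose densities are visibly positive products of Gamma functions. For instance, let $0<\nu\le\mu$ and let $D$ have rank $r$, multiplicities $(1,a,2b)$ and genus $p$. The discrete components of the tensor product then correspond to the partitions $m_1\ge\dots\ge m_n\ge0$ such that
$$
2m_1<b+1-\nu-\mu\qquad\text{or}\qquad 2m_1<\mu-\nu-p+1,
$$
where $n=r$ in the continuous part of the Wallach set and $n=2\nu/a$ at a singular point. The components in \cite{Z5} belong to some of the partitions with $r$ equal parts. For trivial $L$-type and classical $H$ our formula is another form of Neretin's, and the rank one and minimal cases overlap with the papers cited above. To our knowledge the general formula is new for $\nu\ne\mu$ and for the exceptional groups.

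We then drop the assumption that the representation is scalar. For every unitary holomorphic representation, Theorem \ref{thm:vector} shows that the spectrum lies on finitely many affine subspaces and is absolutely continuous on them. In particular the discrete spectrum is finite. This also appears to be new outside the square integrable range. In this generality we do not determine the subspaces or the densities.

In the scalar case we continue moments analytically, rather than integrals. The moments are polynomials in the parameters, and they are characterized by a difference operator of van Diejen \cite{vD}. We check directly that an explicit positive measure has these moments, and conclude by a uniqueness lemma. The measure belongs to the multivariable continuous dual Hahn polynomials. One-variable versions occur in \cite{Z3,Se}, a $q$-analogue was constructed by Stokman \cite{St}, and related residues are computed in \cite{N2,Sh,HOS}. In the vector-valued case we tensor with finite-dimensional representations, as in \cite{JV}. We then combine contour shifts with positivity, in the spirit of \cite{La,HO}.

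The following notation is used throughout.
\begin{enumerate}
\item $D=G/K$ has rank $r'$ and root multiplicities $(1,a',2b')$.
\item $X=H/L$ has rank $r$ and root multiplicities $(\iota-1,a,2b)$, and $t=a/2$.
\item $W$ is the group of signed permutations of the variables under consideration, and $e_j$ is the $j$th unit vector.
\item $(c)_k=c(c+1)\cdots(c+k-1)$.
\item Inside a Gamma function or a Pochhammer symbol, $\pm$ means the product over all choices of signs. Thus $\Gamma(u\pm v)=\Gamma(u+v)\Gamma(u-v)$.
\end{enumerate}

\section{Preliminaries}

\subsection{Bounded symmetric domains and holomorphic representations}

We take $G$ simply connected. The Bergman kernel of $D$ is a multiple of $h(z,\bar w)^{-p}$, where $p=a'(r'-1)+b'+2$. The kernel $h(z,\bar w)^{-\nu}$ is positive definite exactly when $\nu$ lies in the Wallach set
$$
\mathcal W=\bigl\{0,\tfrac{a'}2,\dots,(r'-1)\tfrac{a'}2\bigr\}\cup\bigl((r'-1)\tfrac{a'}2,\infty\bigr).
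$$
It then defines a Hilbert space $\cH_\nu$ of holomorphic functions with an irreducible unitary action $\pi_\nu$ of $G$; see \cite{FK}. The nonzero points of the finite part are called singular. We discard the trivial case $\nu=0$.

\subsection{Real forms $X$ of $D$}\label{ss:forms}

Let $X=H/L$ be a real form of $D$, with $H\subset G$ connected. Let $\fh=\mathfrak l+\mathfrak q$ be the Cartan decomposition and $\fa\subset\mathfrak q$ a maximal abelian subspace. The real forms are classified in \cite{Lo}. Two families are postponed to \S\ref{ss:rest}: the symmetric cones (Type A), and $\mathfrak{so}(l_1,1)\oplus\mathfrak{so}(l_2,1)\subset\mathfrak{so}(l_1+l_2,2)$ with $l_1,l_2\ge2$.

In all other cases $\fa$ has coordinates $s_1,\dots,s_r$ in which the positive roots are $2s_j$, $s_i\pm s_j$ and $s_j$, with multiplicities $\iota-1$, $a$ and $2b$, some possibly zero. At $z=\exp(s)\cdot0$ we have $h(z,\bar z)=\prod_j(\cosh s_j)^{-2r'/r}$. The list is as follows. In rank one the value of $a$ is only a convention.

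\smallskip
Type $BC\times BC$. Here $X=D$ is the diagonal in $D\times\bar D$, $H=G$, and $(r,\iota,a,b)=(r',2,a',b')$.

Types B and D. Here $r'=r$, $a'=2a$ and $\iota=1$; Type D means $b=0$.
$$
\begin{array}{l|ccc}
\fh\subset\mathfrak g& r&a&2b\\ \hline
\mathfrak{so}(l,r)\subset\mathfrak{su}(l,r),\ l\ge\max(r,2)&r&1&l-r\\
\mathfrak{so}(l,\C)\subset\mathfrak{so}^*(2l),\ l\ge4&[l/2]&2&2(l-2r)\\
\mathfrak{sp}(2,2)\subset\mathfrak e_{6(-14)}&2&3&4\\
\mathfrak{su}^*(8)\subset\mathfrak e_{7(-25)}&3&4&0
\end{array}
$$

Types BC and C. Here $r'=2r$, $a=2a'$ and $\iota=a'+2$; Type C means $b=0$.
$$
\begin{array}{l|ccc}
\fh\subset\mathfrak g& r&\iota&2b\\ \hline
\mathfrak{sp}(l,r)\subset\mathfrak{su}(2l,2r),\ l\ge r&r&4&4(l-r)\\
\mathfrak{sp}(r,\C)\subset\mathfrak{sp}(2r,\R)&r&3&0\\
\mathfrak{so}(l,1)\subset\mathfrak{so}(l,2),\ l\ge3&1&l&0\\
\mathfrak f_{4(-20)}\subset\mathfrak e_{6(-14)}&1&8&8
\end{array}
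$$
The Weyl group of $H$ is $W$, except in Type D, where it has index two in $W$.

\subsection{Spherical functions and the Plancherel measure}\label{ss:sph}

Let $(\pi,\cH)$ denote the representation of $H$ on $\cH_\nu\otimes\overline{\cH_\mu}$ in Type $BC\times BC$, and on $\cH_\nu$ otherwise. The group $L$ acts on the constant function $1$ by a character $\chi$. This character is trivial except in Type $BC\times BC$, where it depends on $\nu-\mu$.

Put $\psi(g)=\langle\pi(g)1,1\rangle$, and for $z\in X$ let $g_z\in\exp\mathfrak q$ send $0$ to $z$. Then $\psi(g_z)$ equals $h(z,\bar z)^{(\nu+\mu)/2}$, respectively $h(z,\bar z)^{\nu/2}$. The reproducing property reads
\begin{equation}\label{eq:repr}
f(z)=\psi(g_z)^{-1}\langle f,\pi(g_z)1\rangle,\qquad f\in\cH,\ z\in X.
\end{equation}
A holomorphic function vanishing on a real form is zero, so $1$ is cyclic for $H$.

Identify $\la\in\C^r$ with the linear form $2\sum\la_js_j$. Let $I(\la)$ be the minimal principal series containing $\chi$, normalized to be unitary for $\la\in i\R^r$. Let $\phi_\la$ be its $\chi$-spherical function. If $\phi_\la$ is positive definite, we write $\phi_\la(g)=\langle U_\la(g)v_\la,v_\la\rangle$ with $U_\la$ irreducible and unitary. In that case $-\bar\la$ is Weyl conjugate to $\la$. Moreover $\sum\la_j^2$ is bounded above by a constant depending only on $H$ and $\chi$, because the $\mathfrak q$-part of the Casimir operator is negative.

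By the Bochner--Godement theorem there is a unique probability measure $\sP$ on the set of positive definite $\phi_\la$ such that
\begin{equation}\label{eq:BG}
\psi=\int\phi_\la\,d\sP(\la),\qquad\text{and then}\qquad \cH\cong\int^\oplus U_\la\,d\sP(\la).
\end{equation}
The isomorphism sends $\pi(g)1$ to the field $U_\la(g)v_\la$. We call $\sP$ the Plancherel measure. The decomposition is multiplicity free, and its discrete components are the atoms of $\sP$.

\begin{lemma}\label{lem:ext}
Let $\la\in\C^r$. The function $\Phi_\la(z)=\psi(g_z)^{-1}\phi_\la(g_z^{-1})$ on $X$ extends to an element of $\cH$ if and only if $\la$ is an atom of $\sP$. In that case $\|\Phi_\la\|^2=\sP\{\la\}^{-1}$, and $U_\la$ embeds isometrically in $\cH$ by sending $v$ to the holomorphic extension of
\begin{equation}\label{eq:embed}
z\mapsto\sP\{\la\}^{1/2}\,\psi(g_z)^{-1}\langle v,U_\la(g_z)v_\la\rangle .
\end{equation}
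\end{lemma}

\begin{proof}
If $\la$ is an atom, the projection of $1$ onto $U_\la$ is $\sP\{\la\}^{1/2}v_\la$. So \eqref{eq:repr} gives \eqref{eq:embed}, and the case $v=v_\la$ gives the norm.

Conversely, let $f\in\cH$ extend $\Phi_\la$. Then $\langle f,\pi(g)1\rangle=\phi_\la(g^{-1})$ for all $g\in H$, and $f\neq0$ transforms by $\chi$. Let $\Pi$ be the projection onto the $\chi$-isotypic subspace. The product formula for $\phi_\la$ gives
$$
\langle\Pi\pi(g)f,\pi(g')1\rangle=\phi_\la(g'^{-1})\phi_\la(g),
$$
so that $\Pi\pi(g)f=\phi_\la(g)f$. Hence $\langle\pi(g)f,f\rangle=\|f\|^2\phi_\la(g)$, and $f$ generates a copy of $U_\la$.
\end{proof}

\section{A difference operator and its invariant measure}

\subsection{The difference operator}

Fix $n\ge0$ and real $\alpha,\beta,\gamma$. For $\la\in\C^n$ put
\begin{align*}
\Delta(\la)&=\prod_{j}\frac{\Gamma(\alpha\pm\la_j)\Gamma(\beta\pm\la_j)\Gamma(\gamma\pm\la_j)}{\Gamma(\pm2\la_j)}\prod_{i<j}\frac{\Gamma(t\pm\la_i\pm\la_j)}{\Gamma(\pm\la_i\pm\la_j)},\\
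V_j(\la)&=\frac{(\alpha+\la_j)(\beta+\la_j)(\gamma+\la_j)}{2\la_j(2\la_j+1)}\prod_{i\ne j}\frac{(t+\la_j)^2-\la_i^2}{\la_j^2-\la_i^2}.
\end{align*}
The functional equation of $\Gamma$ gives
\begin{equation}\label{eq:pearson}
V_j(\la)\Delta(\la)=V_j(-\la-e_j)\Delta(\la+e_j).
\end{equation}
We use the following limit of the Wilson type operator of \cite{vD}:
$$
\cD f(\la)=\sum_{j=1}^n\Bigl[V_j(\la)\bigl(f(\la+e_j)-f(\la)\bigr)+V_j(-\la)\bigl(f(\la-e_j)-f(\la)\bigr)\Bigr].
$$

\begin{lemma}\label{lem:E}
The operator $\cD$ preserves $\C[\la]^W$. There is a unique linear functional $\cE=\cE_n^{\alpha,\beta,\gamma}$ on $\C[\la]^W$ with $\cE(1)=1$ and $\cE\circ\cD=0$. For each $f$, the number $\cE(f)$ is a symmetric polynomial in $\alpha,\beta,\gamma$.
\end{lemma}

\begin{proof}
Since $f$ is even in $\la_j$, the difference $f(\la+e_j)-f(\la)$ is divisible by $2\la_j+1$. So $\cD f$ is a $W$-invariant rational function with at most simple poles, all on reflecting hyperplanes. Such a function is a polynomial.

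Along a generic ray $V_j(\la)=\la_j/4+O(1)$. Hence, for $f$ homogeneous of degree $d$, we have $\cD f=\frac d2f+{}$terms of lower degree. The coefficients of these terms are symmetric polynomials in $\alpha,\beta,\gamma$. Also $\cD1=0$. The assertions follow by induction on $d$.
\end{proof}

Singular Wallach points will be handled by lowering the rank. For $0\le n\le r$ put
\begin{gather}
\alpha'=\alpha+(r-n)t,\qquad\beta'=\beta+(r-n)t,\label{eq:prime}\\
J(\la_1,\dots,\la_n)=\bigl(\la_1,\dots,\la_n,\ \alpha+(r-n-1)t,\dots,\alpha+t,\ \alpha\bigr)\in\C^r.\label{eq:J}
\end{gather}
For $n=r$ the map $J$ is the identity.

\begin{lemma}\label{lem:red}
If $n<r$ and $\alpha+\beta=-(r-n-1)t$, then
$\cE_r^{\alpha,\beta,\gamma}(f)=\cE_n^{\alpha',\beta',\gamma}(f\circ J)$.
\end{lemma}

\begin{proof}
Both sides are polynomials in $\alpha$, so we may take $\alpha$ generic. Then no denominator of $\cD$ vanishes identically on the image of $J$.

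On this image $V_j(\la)=V_j(-\la)=0$ for $j>n$. Indeed, $V_j(\la)$ contains the zero factor $t+\la_j-\la_{j-1}$ if $j>n+1$, and $\beta+\la_j$ if $j=n+1$. Likewise $V_j(-\la)$ contains $t-\la_j+\la_{j+1}$ if $j<r$, and $\alpha-\la_j$ if $j=r$. For $j\le n$ we use the telescoping product
$$
\prod_{k=0}^{r-n-1}\frac{(t+u)^2-(\alpha+kt)^2}{u^2-(\alpha+kt)^2}=\frac{(u+\alpha')(u+\beta')}{(u+\alpha)(u+\beta)}.
$$
It follows that $(\cD f)\circ J=\cD'(f\circ J)$, where $\cD'$ is the operator in $n$ variables with parameters $\alpha',\beta',\gamma$. Now apply the uniqueness in Lemma \ref{lem:E}.
\end{proof}

\subsection{The measure}

Assume that
\begin{equation}\label{eq:adm}
\beta,\ \gamma,\ \alpha+\beta,\ \alpha+\gamma>0 .
\end{equation}
For $1\le k\le n$ and integers $\m=(m_1\ge\dots\ge m_k\ge0)$ put
$$
y_j=\alpha+(k-j)t+m_j,\qquad d_j=m_j-m_{j+1},\qquad m_{k+1}=0.
$$
Let $\cI_k$ be the finite set of $\m$ with $y_1<0$. Let $\cI_0$ consist of the empty partition, for which $m_1=0$. For $\m\in\cI_k$ define
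\begin{align}
N(\m)&=\prod_{i=1}^k\frac{\Gamma(\beta\pm y_i)\Gamma(\gamma\pm y_i)}{\Gamma(-2y_i)\,d_i!\,(1-2y_i)_{d_i}}
\prod_{i<j\le k}\frac{\Gamma(t-y_j\pm y_i)}{\Gamma(-y_j\pm y_i)\,(1-y_j\pm y_i)_{d_j}},\label{eq:N}\\
c_\m(u)&=\frac{\Gamma(\alpha+u)\Gamma(\beta+u)\Gamma(\gamma+u)}{\Gamma(2u)}\prod_{j=1}^k\frac{\Gamma(t+u\pm y_j)}{\Gamma(u\pm y_j)},\notag
\end{align}
and, as a function of $\la_{k+1},\dots,\la_n$,
$$
\Delta_\m=N(\m)\prod_{j>k}c_\m(\la_j)c_\m(-\la_j)\prod_{k<i<j}\frac{\Gamma(t\pm\la_i\pm\la_j)}{\Gamma(\pm\la_i\pm\la_j)}.
$$
Since $0>y_1>\dots>y_k\ge\alpha$, all arguments in \eqref{eq:N} are positive. Thus $\Delta_\m>0$ almost everywhere on $i\R^{n-k}$. Put
\begin{equation}\label{eq:Z}
Z=\prod_{j=0}^{n-1}\frac{\Gamma((j+1)t)}{\Gamma(t)}\,\Gamma(\alpha+\beta+jt)\Gamma(\alpha+\gamma+jt)\Gamma(\beta+\gamma+jt).
\end{equation}
We define a positive measure $\sM=\sM_n^{\alpha,\beta,\gamma}$ on $\C^n$ by
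\begin{equation}\label{eq:M}
\boxed{\ \int f\,d\sM=\frac1Z\sum_{k=0}^n\sum_{\m\in\cI_k}\int_{\R^{n-k}}f(y,ix)\,\Delta_\m(ix)\,\frac{dx}{(4\pi)^{n-k}(n-k)!}\ }
\end{equation}
Any triple whose three pairwise sums are positive satisfies \eqref{eq:adm} once its smallest entry is put first. We define $\sM$ for such a triple in this way.

\begin{proposition}\label{prop:M}
The densities in \eqref{eq:M} decay exponentially, and $\int f\,d\sM=\cE(f)$ for all $f\in\C[\la]^W$.
\end{proposition}

\begin{proof}
Since $y_j-d_j$ equals $t+y_{j+1}$ for $j<k$ and $\alpha$ for $j=k$, we have
\begin{equation}\label{eq:tele}
\Gamma(\alpha+u)\prod_{j=1}^k\frac{\Gamma(t+u+y_j)}{\Gamma(u+y_j)}=\frac{\Gamma(\alpha+kt+m_1+u)}{\prod_j(u+y_j-d_j)_{d_j}}.
\end{equation}
The denominator on the right vanishes only at points $u>1$. So in the strip $0\le\operatorname{Re}u\le1$ the poles of $c_\m$ come from the numerator of \eqref{eq:tele} alone. A pole of this numerator at $0$ is cancelled by $1/\Gamma(2u)$.

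By Stirling's formula, $c_\m(u)$ is $e^{-\pi|\operatorname{Im}u|/2}$ times a function of polynomial growth at infinity in this strip. The quotients $\Gamma(t+u)/\Gamma(u)$ grow polynomially there. This proves the decay and justifies the contour shifts below. In Steps 1--3 we assume that $2\alpha\notin\mathbb Z+t\mathbb Z$.

\emph{Step 1: residues.} Let $\m\in\cI_k$ and $\m^+=(m_0,\m)\in\cI_{k+1}$. Put $y_0=\alpha+kt+m_0$ and $d_0=m_0-m_1$. By \eqref{eq:tele}, $c_\m$ has a simple pole at $-y_0$ and is regular at $y_0$. The factor \eqref{eq:tele} has residue
$$
\frac{(-1)^{m_0}}{d_0!\,\prod_j(1-y_j+y_0)_{d_j}}
$$
at $-y_0$. Its value at $y_0$, divided by $\Gamma(2y_0)$, is
$$
\frac{(-1)^{m_0}}{(1-2y_0)_{d_0}\prod_j(1-y_j-y_0)_{d_j}}.
$$
Multiplying by the remaining factors, we obtain
\begin{equation}\label{eq:res}
\Res_{u=-y_0}c_\m(u)c_\m(-u)=N(\m^+)/N(\m).
\end{equation}
Hence $\Delta_{\m^+}$ is the residue of $\Delta_\m$ at $-y_0$ in any one variable. By evenness it is also minus the residue at $y_0$. Therefore
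$$
\Delta_\m=(-1)^k\Res_{\la_1=y_1}\cdots\Res_{\la_k=y_k}\Delta,
$$
where $\la_k$ is taken first and every pole is simple.

For $j\le k$ the functions $V_j(\la)$ and $V_j(-\la)$ are regular at $(y,ix)$. If $\m$ and $\m+e_j$ both lie in $\cI_k$, taking these residues in \eqref{eq:pearson} gives
\begin{equation}\label{eq:bal}
V_j(y,ix)\Delta_\m(ix)=V_j(-y-e_j,-ix)\Delta_{\m+e_j}(ix).
\end{equation}

\emph{Step 2: $\int\cD f\,d\sM=0$.} Consider first the terms of $\cD$ that shift a discrete variable $y_j$. If the shifted sequence $\m+e_j$ or $\m-e_j$ is not a partition, the coefficient vanishes. It then contains one of the zero factors $t+y_j-y_{j-1}$, $t-y_j+y_{j+1}$ or $\alpha-y_k$. The shifts that stay in $\cI_k$ cancel in pairs by \eqref{eq:bal}. There remain only the shifts of the largest coordinate from $(-1,0)$ to $(0,1)$. So each $\m^+\in\cI_{k+1}$ with $-1<y_0<0$ leaves the integrand
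\begin{equation}\label{eq:bdry}
V_1(y_0,y,ix)\bigl(f(y_0+1,y,ix)-f(y_0,y,ix)\bigr)\Delta_{\m^+}(ix).
\end{equation}

Next take $\m\in\cI_k$ and a continuous variable $u=\la_j$, $j>k$. Fix the other variables and suppress them from $f$. Put
$$
c(u)=c_\m(u)\prod_{i>k,\,i\ne j}\frac{\Gamma(t+u\pm\la_i)}{\Gamma(u\pm\la_i)}.
$$
Then $\Delta_\m$ is $c(u)c(-u)$ times a factor independent of $u$, and $V_j=c(u+1)/c(u)$. Apart from that factor, the $j$th summand of $\Delta_\m\cD f$ is $\Theta(u+1)-\Theta(u)$, where
$$
\Theta(u)=c(u)c(1-u)\bigl(f(u)-f(u-1)\bigr)=-\Theta(1-u).
$$
Its integral over $u=ix_j$, $x_j\in\R$, is $2\pi$ times the sum of the residues of $\Theta$ in the strip $0<\operatorname{Re}u<1$.

By \eqref{eq:tele}, $c$ has a pole in the strip exactly when there is $\m^+=(m_0,\m)\in\cI_{k+1}$ with $-1<y_0<0$. If there is none, the integral is zero. Otherwise $\Theta$ has at most two poles, at $-y_0$ and $1+y_0$. They are simple and have equal residues. By \eqref{eq:res} the integral, with the omitted factor restored, is $-4\pi$ times \eqref{eq:bdry}.

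There are $n-k$ choices of $j$. The resulting factor $4\pi(n-k)$ turns the constant in \eqref{eq:M} for $k$ into the constant for $k+1$. So these terms cancel \eqref{eq:bdry} exactly.

\emph{Step 3: total mass.} Let $M(\alpha)$ be the total mass of $\sM$. By Step 2 and Lemma \ref{lem:E}, $\int f\,d\sM=M(\alpha)\cE(f)$. For positive $\alpha,\beta,\gamma,\delta$, Gustafson's integral \cite{Gu} states that
\begin{multline*}
\int_{\R^n}\Delta(ix)\prod_j|\Gamma(\delta+ix_j)|^2\frac{dx}{(4\pi)^nn!}\\
=Z\prod_{j=0}^{n-1}\frac{\Gamma(\alpha+\delta+jt)\Gamma(\beta+\delta+jt)\Gamma(\gamma+\delta+jt)}{\Gamma(\alpha+\beta+\gamma+\delta+(n+j-1)t)}.
\end{multline*}
Divide by $\Gamma(\delta)^{2n}$ and let $\delta\to\infty$. Dominated convergence gives $M(\alpha)=1$ for $\alpha>0$.

Replacing $\alpha$ by $\alpha+1$ multiplies $\Delta$ by $f_\alpha=\prod_j(\alpha^2-\la_j^2)$. This polynomial kills the terms of \eqref{eq:M} with $k\ge1$ and $m_k=0$. By Step 1 it turns the other terms, up to the factor $1/Z$, into those for $\alpha+1$ and $\m-(1,\dots,1)$. Hence
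$$
Z(\alpha+1)M(\alpha+1)=Z(\alpha)M(\alpha)\,\cE(f_\alpha).
$$
Both $\cE(f_\alpha)$ and $Z(\alpha+1)/Z(\alpha)$ are polynomials in $\alpha$. They agree for generic $\alpha>0$, hence everywhere, and the second is positive under \eqref{eq:adm}. Thus $M(\alpha)=M(\alpha+1)$, and so $M(\alpha)=1$.

\emph{Step 4: arbitrary $\alpha$.} Approach $\alpha$ from the right through generic values. The sets $\cI_k$ are eventually constant, and $N(\m)$, $Z$ and $\cE(f)$ are continuous. The quotient $\Gamma(v+ix)/\Gamma(2ix)$ is locally bounded for real $(v,x)$ with $x\neq0$, also as $x\to0$. So \eqref{eq:tele} allows dominated convergence in \eqref{eq:M}.
\end{proof}

\subsection{Moments of the Plancherel measure}

Put $f_\sigma(s)=\prod_j(\cosh s_j)^{-2\sigma}$. To real numbers $(\sigma,\iota,b)$ we attach the triple
\begin{equation}\label{eq:abc}
\alpha=\sigma-\frac{b+\iota-1}2-(r-1)t,\qquad\{\beta,\gamma\}=\Bigl\{\frac{b+1}2,\frac{b+\iota-1}2\Bigr\}.
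\end{equation}
For $\cH_\nu$ we use the multiplicities of $X$, with $\sigma=\nu/2$ in Types B and D, and $\sigma=\nu$ in Types BC and C. In these types we put $\ell=0$. In Type $BC\times BC$ we put $\ell=\nu-\mu$ and use $(\mu,\,2-2\ell,\,b+\ell)$ in place of $(\sigma,\iota,b)$.

Let $T=(T_1,\dots,T_r)$ be the Cherednik operators \cite{Op} for the multiplicities $(\iota-1,a,2b)$ so chosen, scaled according to our coordinates $\la_j$. We need two known facts.

\begin{itemize}
\item[(a)] The function $F_\la(s)=\prod_j(\cosh s_j)^{\ell}\,\phi_\la(\exp s)$ satisfies $P(T)F_\la=P(\la)F_\la$ for all $P\in\C[\la]^W$. See \cite[Part I, Theorem 5.2.2]{HS} and \cite{Sh}.
\item[(b)] For arbitrary positive multiplicities and large $\sigma$, the hypergeometric Fourier transform of $f_\sigma$ is a constant times $\prod_j\Gamma(\alpha\pm\la_j)$ \cite[Theorem 3.2]{Z4}. With the inversion formula of \cite{Op} this gives
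$$
f_\sigma=\int F_\la\,d\sM_r^{\alpha,\beta,\gamma}(\la),
$$
where $F_\la$ is now the Heckman--Opdam function. Only the term $k=0$ of \eqref{eq:M} occurs here, and the constant is fixed by $s=0$.
\end{itemize}

\begin{lemma}\label{lem:mom}
For all $P\in\C[\la]^W$ we have $\int P\,d\sP=\cE_r^{\alpha,\beta,\gamma}(P)$.
\end{lemma}

\begin{proof}
The number $(P(T)f)(0)$ is a finite linear combination of derivatives of $f$ at $0$, with coefficients polynomial in the multiplicities. Hence $(P(T)f_\sigma)(0)$ is a polynomial in $(\sigma,\iota,b)$. In the situation of (b) it equals $\cE_r^{\alpha,\beta,\gamma}(P)$ by Proposition \ref{prop:M}; the derivatives of $F_{ix}$ grow only polynomially in $x$ \cite{Op}. By Lemma \ref{lem:E} the equality therefore holds for all $(\sigma,\iota,b)$.

On the other hand, \eqref{eq:BG} reads $f_\sigma=\int F_\la\,d\sP$. Since $1$ is a smooth vector, $\|U_\la(u)v_\la\|$ lies in $L^2(\sP)$ for each $u\in U(\fh)$. So we may differentiate under the integral, and (a) gives $(P(T)f_\sigma)(0)=\int P\,d\sP$.
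\end{proof}

\begin{lemma}\label{lem:det}
Let $\sM$ and $\sM'$ be positive measures on $\R^r$ with the same finite moments. Let $Q$ be a real polynomial that is nonnegative on both supports and proper on the support of $\sM$. If $e^{\varepsilon\sqrt Q}\in L^1(\sM)$ for some $\varepsilon>0$, then $\sM=\sM'$.
\end{lemma}

\begin{proof}
By monotone convergence, $\cosh(\varepsilon\sqrt Q)$ has the same finite integral for both measures. Let $P$ be a polynomial. The two integrals of $P\cos(\zeta\sqrt Q)$ are holomorphic for $|\operatorname{Im}\zeta|<\varepsilon/2$ and have the same Taylor series at $0$. So the images of $P\sM$ and $P\sM'$ under $\sqrt Q$ have the same cosine transform, and they coincide.

Consequently $g(Q)\sM$ and $g(Q)\sM'$ have the same moments for every $g\ge0$ in $C_c(\R)$. The first measure has compact support, so the two are equal. Let $g$ increase to $1$.
\end{proof}

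\begin{proposition}\label{prop:P}
Let $\alpha,\beta,\gamma$ be attached to $\cH$ as above, and let $0\le n\le r$. Assume that $n=r$ or $\alpha+\beta=-(r-n-1)t$. Assume also that the pairwise sums of $\alpha',\beta',\gamma$ are positive. Then $\sP$ and $J_*\sM_n^{\alpha',\beta',\gamma}$ have the same image in $\C^r/W$.
\end{proposition}

\begin{proof}
Use the elementary symmetric functions of $\la_1^2,\dots,\la_r^2$ as coordinates on $\C^r/W$. Both measures live on the real points; for $\sP$ this follows from $-\bar\la\in W\la$. They have the same moments by Lemmas \ref{lem:mom} and \ref{lem:red} and Proposition \ref{prop:M}. For a large constant $C$, Lemma \ref{lem:det} applies with $Q=C-\sum\la_j^2$.
\end{proof}

\section{Branching rule and discrete components. Type $BC\times BC$}

\subsection{The Plancherel formula}

By complex conjugation it suffices to consider $\nu\le\mu$.

\begin{theorem}\label{thm:tensor}
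Let $D$ be any irreducible bounded symmetric domain and let $0<\nu\le\mu$ lie in $\mathcal W$. Put $n=r$ if $\nu>(r-1)t$, and $n=\nu/t$ otherwise. Put
$$
\alpha=\frac{\nu+\mu-p+1}2,\qquad\beta=\frac{b+1+\nu-\mu}2,\qquad\gamma=\frac{b+1+\mu-\nu}2 .
$$
Then
$$
\cH_\nu\otimes\overline{\cH_\mu}\cong\int^\oplus U_\la\,d\sP(\la),\qquad\sP=J_*\sM_n^{\alpha',\beta',\gamma},
$$
where $\alpha',\beta',J$ and $\sM$ are given by \eqref{eq:prime}, \eqref{eq:J} and \eqref{eq:M}, and $\la$ is taken modulo $W$. In particular $\phi_\la$ is positive definite on the whole support of this measure.
\end{theorem}

\begin{proof}
These are the parameters \eqref{eq:abc}. They satisfy
$$
\alpha+\beta=\nu-(r-1)t,\qquad\alpha+\gamma=\mu-(r-1)t,\qquad\beta+\gamma=b+1 .
$$
If $n=r$, all three sums are positive. If $n<r$, then $\alpha+\beta=-(r-n-1)t$, and the sums
$$
\alpha'+\beta'=(r-n+1)t,\quad\alpha'+\gamma=\mu-(n-1)t,\quad\beta'+\gamma=b+1+(r-n)t
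$$
are positive. So Proposition \ref{prop:P} applies. The last assertion holds because the set of $\la$ with $\phi_\la$ positive definite is closed.
\end{proof}

\subsection{Discrete components}

\begin{theorem}\label{thm:disc}
Keep the assumptions of Theorem \ref{thm:tensor}. Let $\m$ run over the partitions with $m_j=0$ for $j>n$. The discrete components of $\cH_\nu\otimes\overline{\cH_\mu}$ are exactly the $U_\la$ in the following two families, where $1\le j\le r$:
\begin{align*}
\text{(i)}\quad&\la_j=\frac{\nu+\mu-b-1}2-(j-1)t+m_j,&&2m_1<b+1-\nu-\mu;\\
\text{(ii)}\quad&\la_j=\frac{\nu-\mu+p-1}2-(j-1)t+m_j,&&2m_1<\mu-\nu-p+1.
\end{align*}
At most one of the families is nonempty, and (i) can be nonempty only for $\mathfrak g=\mathfrak{su}(r+b,r)$.

Up to $W$, these are the only $\la\in\C^r$ for which $\Phi_\la$ extends to an element of the tensor product. The extension has squared norm $Z/N(\m)$. Here $Z$ and $N$ are formed in rank $n$, from $(\alpha',\beta',\gamma)$ in case (i) and from $(\beta',\alpha',\gamma)$ in case (ii).
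\end{theorem}

\begin{proof}
The atoms of \eqref{eq:M} are the terms with $k=n$. We have $\gamma>0$, and at most one of $\alpha',\beta'$ is negative.

If $\alpha'<0$, the atoms are $\la_j=\alpha+(r-j)t+m_j$ with $\la_1<0$. This is (i). If $\beta'<0$, we get (ii) in the same way, because the last $r-n$ coordinates in \eqref{eq:J} are, up to signs and order, the numbers $\beta+(r-j)t$ with $j>n$. In both cases $0>\la_1>\dots>\la_r$, so different partitions give different $W$-orbits. The statements on $\Phi_\la$ follow from Lemma \ref{lem:ext}.

Finally, if $r\ge2$ then $\nu+\mu\ge a$, so (i) requires $a<b+1$. This fails for tube domains, where $b=0$. It also fails for $\mathfrak{so}^*(4r+2)$ and $\mathfrak e_{6(-14)}$, where $(a,b)=(4,2)$ and $(6,4)$.
\end{proof}

\begin{remark}
Family (ii) consists of relative discrete series of a line bundle \cite{Sh}. In family (i), take $n=r$ and $\m=0$. The squared norm simplifies to
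$$
\prod_{j=0}^{r-1}\frac{\Gamma(\kappa-jt)\,\Gamma(\kappa-\nu-\mu-jt)}{\Gamma(\kappa-\nu-jt)\,\Gamma(\kappa-\mu-jt)},\qquad\kappa=b+1+(r-1)t.
$$
This is the Gauss sum for ${}_2F_1(\nu,\mu;\kappa;1^r)$, in agreement with the series obtained for $\nu=\mu$ in \cite{Z5}.
\end{remark}

\section{Branching rule and discrete components. Types A, B, BC, C, D}

\subsection{The Plancherel formula}

For $\nu$ in the continuous part of $\mathcal W$ put $n=r$, and order $\beta,\gamma$ in \eqref{eq:abc} arbitrarily. For a singular point $\nu=ja'/2$ put
$$
(n,\beta)=\begin{cases}
\bigl(j,\ \frac b2\bigr)&\text{in Types B and D},\\[2pt]
\bigl(\frac{j-1}2,\ \frac{b+1}2\bigr)&\text{in Types BC and C, $j$ odd},\\[2pt]
\bigl(\frac j2,\ \frac{b+\iota-1}2\bigr)&\text{in Types BC and C, $j$ even}.
\end{cases}
$$

\begin{theorem}\label{thm:real}
Let $X$ be of Type B, BC, C or D and let $0<\nu\in\mathcal W$. With the parameters \eqref{eq:abc},
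$$
\cH_\nu|_H\cong\int^\oplus U_\la\,d\sP(\la),\qquad\sP=J_*\sM_n^{\alpha',\beta',\gamma},
$$
where $\la$ is taken modulo the Weyl group of $H$.
\end{theorem}

\begin{proof}
The numbers $\alpha+\beta+(r-1)t$ and $\alpha+\gamma+(r-1)t$ are, in some order, $\nu/2$ and $(\nu+1)/2$ in Types B and D. In Types BC and C they are $\nu-t/2$ and $\nu$.

In the continuous part of $\mathcal W$ both numbers exceed $(r-1)t$. At a singular point, our choice of $\beta$ makes the first equal to $nt$ and the second larger than $(n-1)t$. Also $\beta+\gamma=b+\iota/2>0$. So Proposition \ref{prop:P} applies as in Theorem \ref{thm:tensor}. This settles all types except D.

In Type D the map from Weyl orbits to $W$-orbits is two-to-one where $\prod\la_j\ne0$, and one-to-one elsewhere. If $n<r$, then $\beta=0$, so the coordinate $\alpha+(r-n-1)t$ in \eqref{eq:J} vanishes and there is no ambiguity.

If $n=r$, then $\alpha,\beta,\gamma\ge0$ and $\sP$ is carried by $i\R^r$, where all $\phi_\la$ are positive definite. Changing the sign of $\la_1$ amounts to changing the sign of $s_1$, which leaves $\psi$ unchanged. By the uniqueness in \eqref{eq:BG}, $\sP$ is invariant under this change. So is $\sM$, and the two measures agree.
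\end{proof}

\subsection{Discrete components}

\begin{corollary}\label{cor:real}
In Types BC and C the restriction is irreducible for $\nu=a'/2$. In all other cases of Theorem \ref{thm:real} the discrete components are exactly the following $U_\la$, where $\m$ is a partition with $m_j=0$ for $j>n$:
\begin{align*}
\text{B, D:}\quad&\la_j=\frac{\nu-b}2-(j-1)t+m_j,&&\nu+2m_1<b;\\
\text{BC, C:}\quad&\la_j=\nu-\frac{b+\iota-1}2-(j-1)t+m_j,&&\nu+m_1<\frac{b+\iota-1}2.
\end{align*}
They are embedded by \eqref{eq:embed}, and $\|\Phi_\la\|^2=Z/N(\m)$, formed in rank $n$ from $(\alpha',\beta',\gamma)$.

In particular there are no discrete components for $\mathfrak{so}(l,\C)$, $\mathfrak{sp}(2,2)\subset\mathfrak e_{6(-14)}$ and $\mathfrak{su}^*(8)$. For $\mathfrak f_{4(-20)}$ they exist exactly when $\nu<11/2$.
\end{corollary}

\begin{proof}
We have $n=0$ exactly when $\nu=a'/2$ in Types BC and C, and then $\sP$ is a point mass. Otherwise argue as in Theorem \ref{thm:disc}, noting that $\beta',\gamma\ge0$. The last assertions follow from the tables, since $\nu\ge a'/2$ when $r'\geq2$.
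\end{proof}

The irreducibility for $\nu=a'/2$ is known; see \cite{MO}.

\begin{remark}
The spherical functions of \cite{Z5} come from the real Shilov boundary. Their parameters are arithmetic progressions with difference $t$. When the absolute values of such a progression are sorted, the gaps are at most $t$. In our lists the gaps are $t+m_j-m_{j+1}$. So this series contributes exactly the partitions $(k,\dots,k)$ with $r$ parts.

For $\nu=\mu$ in the continuous part of $\mathcal W$, the necessary and sufficient conditions on $k$ are
$$
2\nu+2k<l-r+1,\qquad\nu+2k<\frac{l-r}2,\qquad\nu+k<l-r+\frac32
$$
for $SU(l,r)$, $SO_0(l,r)$ and $Sp(l,r)$, respectively. The conditions in \cite[Theorems 4.5 and 5.2]{Z5} have $2k$ in place of $k$, and for $Sp(l,r)$ they reach only even $k$.

At a singular point $n<r$, so only $\m=0$ comes from this series. If $n\ge1$ and $k$ is the largest admissible value of $m_1$, there are $\binom{n+k}{n}$ components in all. Their embeddings \eqref{eq:embed} answer the question at the end of \cite{Z5}. We also note that the condition $l-r>j-1$ for $SO_0(l,r)$ in \cite[Theorem 5.3]{Z5} has to be read as $l-r>2(j-1)$, in accordance with \cite{N2,Se}.
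\end{remark}

\subsection{Type A and the reducible real forms}\label{ss:rest}

In Type A the restriction is $L^2(X)$ in the continuous part of $\mathcal W$. The singular points are treated in \cite{MS}. There are no discrete components. For large $\nu$, by \cite{Z2}, $\sP$ has on $i\R^r$ a density proportional to
\begin{equation}\label{eq:typeA}
\prod_j\Gamma\Bigl(\frac{\nu-(r-1)t}2\pm\la_j\Bigr)\prod_{i<j}\frac{\Gamma(t\pm(\la_i-\la_j))}{\Gamma(\pm(\la_i-\la_j))}.
\end{equation}

For completeness we add the elementary case $\fh=\mathfrak{so}(l_1,1)\oplus\mathfrak{so}(l_2,1)$. Put $\rho_j=(l_j-1)/2$, so that $a'/2=\rho_1+\rho_2$. Let $\varphi^{j}_x$ be the spherical function on the $j$th hyperbolic space with Laplace eigenvalue $-\rho_j^2-x^2$. Put $w_j(x)=|\Gamma(\rho_j+ix)/\Gamma(ix)|^2$.

\begin{proposition}\label{prop:D2}
Put $c=\nu-a'/2$, and label the spherical functions $\varphi^1_{x_1}\varphi^2_{x_2}$ by $x_1,x_2>0$. If $c>0$, then $\sP$ has a density proportional to
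$$
\Gamma\Bigl(\frac{c\pm ix_1\pm ix_2}2\Bigr)w_1(x_1)w_2(x_2).
$$
If $c=0$, then $\sP$ is carried by $x_1=x_2=x$, with density proportional to $|\Gamma(ix)|^2w_1(x)w_2(x)$.
\end{proposition}

\begin{proof}
In terms of the distances $u_1,u_2$ from the origin,
$$
\psi=\Bigl(\frac{\cosh u_1+\cosh u_2}2\Bigr)^{-\nu}=\frac{2^\nu}{\Gamma(\nu)}\int_0^\infty y^{c}\prod_{j=1}^2\bigl(y^{\rho_j}e^{-y\cosh u_j}\bigr)\frac{dy}y .
$$
A Gaussian integral in the half-space model shows that the spherical transform of $y^{\rho_j}e^{-y\cosh u}$ is a constant times the Bessel function $K_{ix}(y)$. Hence
$$
y^{\rho_j}e^{-y\cosh u}=C_j\int_0^\infty K_{ix}(y)\varphi^j_x(u)w_j(x)\,dx .
$$
For $c>0$ we substitute this and use
$$
\int_0^\infty y^{c-1}K_{ix_1}(y)K_{ix_2}(y)\,dy=\frac{2^{c-3}}{\Gamma(c)}\,\Gamma\Bigl(\frac{c\pm ix_1\pm ix_2}2\Bigr).
$$
Fubini's theorem applies because $|K_{ix}(y)|\le e^{-x}K_0(y\cos1)$. For $c=0$ we use instead the Parseval formula for the Kontorovich--Lebedev transform \cite{Ya}. It says that
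$$
g\mapsto\int_0^\infty K_{ix}(y)g(x)|\Gamma(ix)|^{-2}dx
$$
is a multiple of an isometry from $L^2(|\Gamma(ix)|^{-2}dx)$ to $L^2(dy/y)$. In both cases the uniqueness in \eqref{eq:BG} finishes the proof.
\end{proof}

\section{Vector-valued holomorphic representations}

Now let $\pi$ be any irreducible unitary holomorphic representation of $G$, with lowest $K$-type $\tau$ realized as the constant functions. In Type $BC\times BC$, let $\pi=\pi'\otimes\overline{\pi''}$ be formed from two such representations, and let $\tau=\tau'\otimes\overline{\tau''}$. All the real forms of \S\ref{ss:forms} are allowed. As in \S\ref{ss:sph}, $\tau$ generates $\pi$ under $H$.

Let $\fa+\mathfrak t$, with $\mathfrak t\subset\mathfrak l$, be a Cartan subalgebra of $\fh$. Give $E=\fa^*+i\mathfrak t^*$ the inner product induced by the Killing form of $\mathfrak g$. We identify the center $\mathcal Z$ of $U(\fh_\C)$ with the polynomials on $E_\C$ that are invariant under the complex Weyl group $W_\C$.

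Let $v_i$ be an orthonormal basis of $\tau$, and let $v_i(U)$ be its components in the direct integral decomposition of $\pi|_H$. Take the image of $\sum_i\|v_i(U)\|^2dU$ under the infinitesimal character, and lift it to a $W_\C$-invariant measure $\sQ$ on $E_\C$. Since $\tau$ is cyclic, $\sum_i\|v_i(U)\|^2>0$ almost everywhere, so $\sQ$ describes the whole spectrum. We have
$$
\int u\,d\sQ=\sum_i\langle\pi(u)v_i,v_i\rangle,\qquad u\in\mathcal Z .
$$

\begin{lemma}\label{lem:contour}
There are finitely many points $\eta_j\in E$ and meromorphic functions $g_j$ on $\eta_j+\fa^*_\C$ such that
\begin{equation}\label{eq:contour}
\int u\,d\sQ=\sum_j\int_{\fa^*}(ug_j)(\eta_j+ix)\,dx,\qquad u\in\mathcal Z .
\end{equation}
The poles of $g_j$ lie on a locally finite family of complexified real affine hyperplanes, none containing $\eta_j$. On a tube with bounded base, $g_j$ becomes holomorphic and exponentially decreasing after multiplication by a product of affine functions defining these hyperplanes.
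\end{lemma}

\begin{proof}
Choose the positive roots of $\mathfrak g_\C$ so that $\pi$ is a highest weight module, and so that $\mathfrak p^+$ kills $\tau$. Then $\pi_\nu$ has highest weight $-\nu\zeta$, where $\zeta$ is the fundamental weight of the noncompact simple root. For all large $\nu$ in a suitable class modulo $\mathbb Z$, the highest weight of $\tau$ plus $\nu\zeta$ is dominant integral. Let $R$ be the corresponding finite-dimensional representation. Then $\tau\cong1\otimes R^{\mathfrak p^+}\subset\cH_\nu\otimes R$ as $K$-modules.

Regard the $v_i$ as elements of $R^{\mathfrak p^+}$, and extend the dual basis $v_i^*$ by zero on $\mathfrak p^-R$. For $u\in U(\mathfrak g_\C)$ we have
\begin{equation}\label{eq:transl}
\langle\pi(u)v_i,v_i\rangle=\langle(\pi_\nu\otimes R)(u)(1\otimes v_i),1\otimes v_i^*\rangle,
\end{equation}
because both sides vanish on $\mathfrak p^-U(\mathfrak g_\C)+U(\mathfrak g_\C)\mathfrak p^+$ and agree on $U(\mathfrak k_\C)$. In Type $BC\times BC$ we do this for both factors, with $|\nu-\mu|\le1/2$.

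For these large parameters $\psi=\int_{\fa^*}\phi_{ix}\,g(ix)\,dx$. Here $g$ is a multiple of $\Delta$, of \eqref{eq:typeA}, or of the first density in Proposition \ref{prop:D2}. It is holomorphic in a tube around $i\fa^*$. By Stirling's formula it has the polar and decay properties stated in the lemma. By \eqref{eq:transl},
$$
\int u\,d\sQ=\int_{\fa^*}S_u(ix)\,g(ix)\,dx,
$$
where
$$
S_u(\la)=\sum_i\langle(I(\la)\otimes R)(u)(v_\la\otimes v_i),v_\la\otimes v_i^*\rangle .
$$

The module $I(\la)\otimes R$ is induced from the minimal parabolic subgroup, whose nilradical raises the $\fa$-weights $\omega$ of $R$. In the compact picture, the vectors $v_\la\otimes v_i$ do not depend on $\la$ and lie in a finite sum of $L$-isotypic subspaces. On this sum, $u$ acts by a matrix that is polynomial in $\la$ and block triangular with respect to $\omega$. In a fixed basis the diagonal block for $\omega$ is itself diagonal, with entries $u(\la+\omega+\xi)$. Here $\xi$ runs over a finite subset of $i\mathfrak t^*$, given by the infinitesimal characters of the centralizer of $\fa$ in $\mathfrak l$ on $\chi\otimes R_\omega$.

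For the Casimir element, entries from different blocks differ by nonconstant real affine functions of $\la$. Solving successively for the off-diagonal blocks, we conjugate the Casimir matrix to block diagonal form. The conjugating matrix is block unipotent and rational in $\la$, and its denominators are products of those affine functions. For generic $\la$ the blocks have disjoint spectra. So the same conjugation makes every $u\in\mathcal Z$ block diagonal, without changing its diagonal blocks. Hence
$$
S_u(\la)=\sum_jR_j(\la)\,u(\la+\omega_j+\xi_j),
$$
with rational functions $R_j$ that are independent of $u$ and have such denominators.

As $S_u$ is a polynomial, we may move the contour to $\epsilon+i\fa^*$ for a small generic $\epsilon\in\fa^*$ and then split the sum. This gives \eqref{eq:contour} with $\eta_j=\epsilon+\omega_j+\xi_j$.
\end{proof}

For an affine subspace $Y\subset E$, let $Y_0$ be its direction and $c_Y$ its point nearest to the origin.

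\begin{theorem}\label{thm:vector}
There are finitely many affine subspaces $Y\subset E$ such that $\sQ$ is absolutely continuous with respect to the sum of the Lebesgue measures on the sets $c_Y+iY_0$. In particular $\pi|_H$ has only finitely many discrete components, counted with multiplicity, and their infinitesimal characters lie in $E$.
\end{theorem}

\begin{proof}
Let $\theta$ act by $-1$ on $\fa^*$ and by $1$ on $i\mathfrak t^*$. It normalizes $W_\C$. The adjoint of $u\in\mathcal Z$ is $u^*=\bar u\circ\theta$, where $\bar u(\Lambda)=\overline{u(\bar\Lambda)}$ and conjugation is taken with respect to $E$.

Let $B\subset E$ be a closed ball about $0$ containing all $\eta_j$. Let $\mathcal S$ be the finite family consisting of the subspaces $\eta_j+\fa^*$, the polar hyperplanes of the $g_j$ that meet $B$, and all their images under the group generated by $W_\C$ and $\theta$. Call an intersection of members of $\mathcal S$ a flat; we count $E$ as a flat. For a flat $Y$, let $Y^\circ$ be the set of points of $Y_\C$ that lie on no complexified member not containing $Y$. These finitely many sets partition $E_\C$. It suffices to treat $\sQ$ on one $Y^\circ$.

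Let $W_Y\subset W_\C$ be the stabilizer of $Y$, and $\pr$ the orthogonal projection onto $(Y_0)_\C$. Take a $W_Y$-invariant polynomial $q$ that vanishes on every member of $\mathcal S$ not containing $Y$. Replacing $q$ by a power, we arrange that it vanishes there to an order exceeding all the pole orders over $B$. Such a $q$ can be chosen nonzero at any given point of $Y^\circ$.

For a $W_Y$-invariant polynomial $\varphi$ on $(Y_0)_\C$ put
$$
u(\Lambda)=\sum_{w\in W_\C}q(w\Lambda)\,\varphi(\pr w\Lambda)\in\mathcal Z .
$$
If $\Lambda\in Y^\circ$ and $q(w\Lambda)\ne0$, then $wY\supset Y$, and so $w\in W_Y$. Thus $u=|W_Y|\,q\cdot(\varphi\circ\pr)$ on $Y^\circ$. We claim that there are $C,c>0$, independent of $\varphi$, such that
\begin{equation}\label{eq:carleson}
\int_{Y^\circ}|\varphi\circ\pr|^2|q|^2\,d\sQ\le\int u^*u\,d\sQ\le C\int_{Y_0}|\varphi(ix)|^2e^{-c|x|}\,dx .
\end{equation}

The first inequality is clear. For the second, insert $u^*u$ in \eqref{eq:contour} and expand. A typical integrand is
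$$
q(w_1\Lambda)\,\bar q(w_2\Lambda)\,g_j(\Lambda)\cdot\varphi(\pr w_1\Lambda)\,\bar\varphi(\pr w_2\Lambda),\qquad w_1\in W_\C,\ w_2\in W_\C\theta .
$$
Put $Y'=w_1^{-1}Y_0+w_2^{-1}Y_0$. The product of the first two factors vanishes to high order on every member of $\mathcal S$ whose direction does not contain $Y'$. So the term is zero unless $Y'\subset\fa^*$. In that case, every polar hyperplane that remains over $B$ has a direction containing $Y'$.

Let $\eta_j'$ be the orthogonal projection of $\eta_j$ onto $Y'^\perp$. The segment from $\eta_j$ to $\eta_j'$ lies in $B\cap(\eta_j+\fa^*)$. It meets none of the remaining hyperplanes, since it is parallel to them and $\eta_j$ lies on none. So we may move the contour to $\eta_j'+i\fa^*$. There $\pr w_1\Lambda$ and $\pr w_2\Lambda$ lie in $iY_0$, and the product of the first three factors decays exponentially. The Cauchy--Schwarz inequality gives \eqref{eq:carleson}.

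Polynomials are dense in $L^2$ of a measure with an exponential moment. Hence by \eqref{eq:carleson} the map $\varphi\mapsto\varphi\circ\pr$ extends to a bounded operator
$$
A:L^2(iY_0,e^{-c|x|}dx)^{W_Y}\longrightarrow L^2(Y^\circ,|q|^2\sQ).
$$
For the same reason, the invariant polynomials form a core for multiplication by any invariant polynomial $P$ on the first space. So $A$ intertwines the normal operators of multiplication by $P$ and by $P\circ\pr$. By the Fuglede--Putnam theorem \cite{Pu}, it intertwines their spectral projections.

Apply this to generators of the invariant polynomials. We get $A\mathbf 1_\Omega=\mathbf 1_\Omega\circ\pr$ for every $W_Y$-invariant Borel set $\Omega\subset(Y_0)_\C$. Thus $|q|^2\sQ$ gives no mass to $Y^\circ\cap\pr^{-1}\Omega$ when $\Omega\cap iY_0$ is a Lebesgue null set. On $Y_\C$ the map $\pr$ is translation by $-c_Y$. Varying $q$ proves the first assertion.

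The atoms of $\sQ$ therefore lie among the finitely many flats of dimension zero. Let $U$ be a discrete component. Since $\tau$ is cyclic, restriction embeds $\operatorname{Hom}_H(\pi,U)$ in the finite-dimensional space $\operatorname{Hom}_L(\tau,U)$. So $U$ has finite multiplicity and contains an $L$-type of $\tau$, and its infinitesimal character is an atom of $\sQ$. By a theorem of Harish-Chandra, only finitely many irreducible representations have a given infinitesimal character and contain a given $L$-type.
\end{proof}

For scalar $\tau$, Sections 4 and 5 say which subspaces occur and with what density. For general $\tau$ the proof above gives only a finite list of candidates. Deciding among them would require the rational functions $R_j$ of Lemma \ref{lem:contour}, and we leave this problem open.

\end{document}
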